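\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of Weyl's lemma for the fractional $p$-Laplacian]{Failure of Weyl's lemma and of uniqueness for the fractional $p$-Laplacian with weight and general datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the distributional solutions of
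$$
(P)\quad\left\{\begin{array}{rcll}
(-\Delta)^s_{p,\beta}u&=&f(x,u)+\mu&\text{in }\Om,\\
u&=&0&\text{in }\RN\setminus\Om,
\end{array}\right.
$$
where $(-\Delta)^s_{p,\beta}$ is the fractional $p$-Laplacian with weight $|x|^{-\beta}|y|^{-\beta}$, $\beta\ge0$, and $\mu$ is a finite measure. We show that uniqueness, Weyl's lemma and the Harnack inequality fail for such solutions whenever $p\ne2$ and $ps>1$. Let $\sigma=\frac{ps-1}{p-1}$.
\begin{enumerate}
\item For all data, every Lipschitz function vanishing outside $\Om$ is a $C^\sigma$ limit of solutions of $(P)$.
\item If $ps<N-1$ and $f=0$, there are infinitely many nonnegative solutions all of whose truncations have finite energy.
\item If $N\ge2$ and $\beta=0$, the homogeneous equation has nonconstant bounded entire solutions of class $C^\alpha$ for some $\alpha>\sigma$. The supremum of such $\alpha$ is smaller than $s$, and its distance to $\sigma$ tends to zero as $p\to2$.
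\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction and motivations}

The object of this paper is the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
(-\Delta)^s_{p,\beta}u&=&f(x,u)+\mu&\text{in }\Om,\\
u&=&0&\text{in }\RN\setminus\Om,
\end{array}\right.
\end{equation}
for the operator
$$
(-\Delta)^s_{p,\beta}u(x)=\mathrm{P.V.}\int_{\RN}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\frac{dy}{|x|^\beta|y|^\beta}.
$$
Here $\Om\subset\RN$ is bounded and open, $N\ge1$, $0<s<1<p<\infty$ and $0\le\beta<N/2$. The datum $\mu$ is a finite signed measure on $\Om$, and $f$ is a Carath\'eodory function with $\sup_{|t|\le M}|f(\cdot,t)|\in L^1(\Om)$ for all $M$. If $\beta=0$ we write $(-\Delta)^s_p$.

For $L^1$ data, $\Om$ smooth and $2\beta<N-ps$, Abdellaoui, Attar and Bentifour \cite{AAB} constructed a solution in the sense of distributions (Definition \ref{def} below; it is called a weak solution there). Its truncations $T_k(u)=\max\{-k,\min\{k,u\}\}$ lie in the energy space $W^{s,p}_{\beta,0}(\Om)$, and
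\begin{equation}\label{AABest}
\int_\Om\int_\Om\frac{|u(x)-u(y)|^q}{|x-y|^{N+qs_1}}\frac{dx\,dy}{|x|^\beta|y|^\beta}<\infty\qquad\text{for }q<\frac{N(p-1)}{N-s},\ s_1<s.
\end{equation}
They proved uniqueness for nonnegative data, but only in the smaller class of entropy solutions, modelled on \cite{B6}. The rest of the theory also works in restricted classes. The potential estimates of \cite{KMS,NOS,LZ} concern limits of approximations. The Harnack inequality and the H\"older estimates of \cite{DKP,BLS,GL} concern solutions of locally finite energy. The question we address is whether these restrictions are needed.

\medskip

For local equations this question has a long history. Serrin \cite{Se} found pathological solutions of linear equations with measurable coefficients. For the $p$-Laplacian, Iwaniec and Sbordone \cite{IS} and Lewis \cite{L} proved that distributional solutions in $W^{1,r}$ have finite energy if $r<p$ is close to $p$. It was conjectured in \cite{IS} that $r>\max\{1,p-1\}$ is enough, which is essentially the range where the equation makes sense. Colombo and Tione \cite{CT} disproved this for every $p\ne2$.

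In the nonlocal case, when $ps>1$, the equation makes sense for all bounded $u\in C^\alpha$ with
$$
\alpha>\sigma:=\frac{ps-1}{p-1}\in(0,s).
$$
For $p=2$, $\beta=0$, mollification shows that such solutions of the homogeneous equation are smooth. This is Weyl's lemma. In the nonlinear case, Schikorra \cite{Sch} obtained the counterpart of \cite{IS,L}: for $p\ge2$, solutions whose differentiability is only slightly below $s$ have finite energy. We know of no earlier counterexample for $(-\Delta)^s_p$.

\medskip

Our first result says that the equation imposes no restriction at all on the shape of a distributional solution.

\begin{Theorem}\label{T1}
Assume that $p\ne2$ and $ps>1$. Let $v$ be any Lipschitz function vanishing outside $\Om$, and let $\delta>0$. Then \eqref{P} has a distributional solution $u\in C^\sigma(\RN)$ such that
$$
\|u-v\|_{C^\sigma(\RN)}\le\delta,\qquad|u-v|\le\delta\dist(\cdot,\RN\setminus\Om).
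$$
\end{Theorem}

Thus uniqueness fails for every datum. For $f=\mu=0$ we obtain nonzero H\"older continuous solutions, none of which can lie in $W^{s,p}_{\beta,0}(\Om)$. A Dirac mass admits bounded solutions. Taking $v=\dist(\cdot,\RN\setminus\Om)$, we find positive solutions for $f=\la u_+^q+g$ with arbitrary $\la,q>0$ and $g\in L^1(\Om)$. By contrast, the existence results for this reaction term in \cite[Section 4]{AAB} and \cite{NOS} require conditions on the data.

Next we show that finite energy of the truncations does not restore uniqueness, even for nonnegative solutions. So the entropy condition in the uniqueness theorem of \cite{AAB} cannot be replaced by the equation itself.

\begin{Theorem}\label{T2}
Assume that $p\ne2$, $1<ps<N-1$ and $f=0$. Let $v\ge0$ be a Lipschitz function vanishing outside $\Om$, and let $\delta>0$. Then \eqref{P} has a distributional solution $u\ge0$ such that $T_k(u)\in W^{s,p}_{\beta,0}(\Om)$ for all $k>0$ and $|\{u\ne v\}|\le\delta$.
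\end{Theorem}

In the second part of the paper we pass strictly beyond the exponent $\sigma$. Throughout, $C^\alpha(\RN)$ consists of \emph{bounded} H\"older functions.

\begin{Theorem}\label{T3}
Assume that $N\ge2$, $p\ne2$ and $ps>1$. There is $\alpha=\alpha(N,s,p)>\sigma$ with the following property. For every $g\in L^\infty(\RN)$ with compact support, every bounded uniformly continuous function on $\RN$ is a uniform limit of distributional solutions $u\in C^\alpha(\RN)$ of $(-\Delta)^s_pu=g$ in $\RN$.
\end{Theorem}

With $g=0$ this disproves the nonlocal analogue of the Iwaniec--Sbordone conjecture. It gives entire solutions in $C^\alpha$ that violate the maximum principle, the Harnack inequality and the Liouville theorem.

Let $\alpha_*(N,s,p)$ be the supremum of the $\alpha<1$ for which $(-\Delta)^s_pu=0$ has a nonconstant distributional solution in $C^\alpha(\RN)$. The next result shows that $\sigma$ is asymptotically the exact threshold. Its bound $\alpha_*<s$ is a H\"older version of the result of \cite{Sch}.

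\begin{Theorem}\label{T4}
If $N\ge2$, $p\ne2$ and $ps>1$, then $\sigma<\alpha_*<s$. For fixed $s\in(\frac12,1)$, we have $\alpha_*\to2s-1$ as $p\to2$.
\end{Theorem}

The mechanism is different from the laminates of \cite{CT}, and it is specific to $s<1$. We write the operator as $-\Div\Phi[u]$. A wave of frequency $\la$ and amplitude $\la^{-\sigma}$ has a flux $\Phi$ of order one. Since $\sigma<1$, it dominates a smooth background at its own scale. Since $\sigma>0$, it is negligible at larger scales. Hence the fluxes of waves with very different frequencies simply add up. For $p\ne2$ an asymmetric wave has nonzero mean flux, and a lacunary sum of many small waves produces any prescribed flux, by the law of large numbers.

The idea of removing an error by faster and faster oscillations is due to Nash \cite{N}, and we use it in the form developed in \cite{CDS,DS}. The concentration on thin tubes in Lemma \ref{tubes} is borrowed from the Mikado fields of \cite{DaS,MS}.

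We do not determine $\alpha_*$, and we do not claim that the solutions in Theorems \ref{T1} and \ref{T2} satisfy \eqref{AABest}. The range $ps\le1$ remains open in general. For some $s,p$ with $ps<1$, however, the Appendix gives an explicit unbounded solution of the homogeneous equation that satisfies locally both \eqref{AABest} and the condition on the truncations.

Section \ref{S2} introduces the flux and the waves. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S4}.

\section{Functional setting and main tools}\label{S2}

We use the notation
$$
J(t)=|t|^{p-2}t,\qquad Du=Du(x,y)=u(y)-u(x),\qquad d\nu=\frac{dx\,dy}{|x-y|^{N+ps}|x|^\beta|y|^\beta}.
$$
Double integrals are over $\RN\times\RN$ unless otherwise stated, and $[u]_\alpha$ is the H\"older seminorm on $\RN$. The space $W^{s,p}_{\beta,0}(\Om)$ is the completion of $C_0^\infty(\Om)$ in the norm
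$$
\|u\|=\Big(\int|u|^p|x|^{-2\beta}dx+\iint|Du|^pd\nu\Big)^{1/p}.
$$
It contains the Lipschitz functions that vanish outside $\Om$, and it is stable under $T_k$.

\begin{Definition}\label{def}
A measurable function $u:\RN\to\R$ is a distributional solution of $(-\Delta)^s_{p,\beta}u=\mu$ in an open set $O$ if, for all $\phi\in C_0^\infty(O)$, we have $J(Du)D\phi\in L^1(d\nu)$ and
$$
\frac12\iint J(Du)\,D\phi\,d\nu=\int\phi\,d\mu.
$$
For \eqref{P} we replace $\mu$ by $f(x,u)\,dx+\mu$ and require $u=0$ outside $\Om$.
\end{Definition}

From here until the proof of Theorem \ref{T4} we assume that $p\ne2$ and $ps>1$. The identity $\sigma(p-1)=ps-1$ will be used repeatedly. We fix $\gamma=\frac12\min\{1,p-1\}$ and a number $\eta>0$ such that
\begin{equation}\label{eta}
\sigma+\eta<1,\qquad\zeta:=\eta(p-1)<\sigma\gamma.
\end{equation}

\begin{Lemma}
For $a,b\in\R$ we have
\begin{equation}\label{alg1}
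|J(a)-J(b)|\le C|a-b|^\gamma(|a|+|b|)^{p-1-\gamma}.
\end{equation}
If $j(t)=J(t)$ or $j(t)=|t|^{p-1}$, then
\begin{equation}\label{alg2}
|j(a+b)-j(a)-j(b)|\le C\big(|a|^\gamma|b|^{p-1-\gamma}+|a|^{p-1-\gamma}|b|^\gamma\big).
\end{equation}
\end{Lemma}

\begin{proof}
By homogeneity and symmetry we may assume $|b|\le|a|=1$. Both inequalities then follow because $j$ is $\gamma$-H\"older on $[-2,2]$ and $j(0)=0$.
\end{proof}

For a ball $B$ and $a,b\in\RN$, the Cauchy--Schwarz inequality and $2\beta<N$ give
\begin{equation}\label{wt0}
\int_B|z+a|^{-\beta}|z+b|^{-\beta}dz\le C(B).
\end{equation}
Consequently, if $0\le H(x,y)\le m(|x-y|)$ and $H$ vanishes when neither $x$ nor $y$ lies in $B$, then
\begin{equation}\label{wt}
\iint H\,|x-y|\,d\nu\le C(B)\int_0^\infty m(r)\,r^{-ps}dr.
\end{equation}
Set
$$
\cN(u)=\iint|Du|^{p-1}|x-y|\,d\nu.
$$
By \eqref{wt}, $\cN(u)$ is finite if $u$ is Lipschitz with compact support. Note also that $\cN^{1/\max\{1,p-1\}}$ satisfies the triangle inequality.

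The \emph{flux} of $u$ is the vector field
\begin{equation}\label{flux}
\Phi_\beta[u](z)=\frac12\int_{\RN}\int_0^1\frac{J(Du(x,y))\,h}{|h|^{N+ps}|x|^\beta|y|^\beta}\,d\tau\,dh,\qquad x=z-\tau h,\quad y=x+h.
\end{equation}

\begin{Lemma}\label{Lflux}
The identity
\begin{equation}\label{id}
\frac12\iint J(Du)D\phi\,d\nu=\int\Phi_\beta[u]\cdot\nabla\phi\,dz,\qquad\phi\in C_0^\infty(\RN),
\end{equation}
holds, with absolutely convergent integrals, in each of the following cases.
\begin{enumerate}
\item[(a)] $\cN(u)<\infty$. In this case $\Phi_\beta[u]\in L^1(\RN)$, and $\cN(u_n-u)\to0$ implies $\Phi_\beta[u_n]\to\Phi_\beta[u]$ in $L^1(\RN)$.
\item[(b)] $\beta=0$ and $u\in C^{\sigma+\eta}(\RN)$. In this case $\Phi_0[u]$ is bounded and $[\Phi_0[u]]_\zeta\le C[u]_{\sigma+\eta}^{p-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If absolute values are taken in \eqref{flux}, the result has integral $\cN(u)/2$ in case (a) and is bounded in case (b). Since $D\phi(x,x+h)=\int_0^1\nabla\phi(x+\tau h)\cdot h\,d\tau$, Fubini's theorem gives \eqref{id}.

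The continuity in (a) follows from \eqref{alg1} and H\"older's inequality:
$$
\|\Phi_\beta[u_n]-\Phi_\beta[u]\|_{L^1}\le C\,\cN(u_n-u)^{\frac\gamma{p-1}}\big(\cN(u_n)+\cN(u)\big)^{1-\frac\gamma{p-1}}.
$$
In case (b), a translation by $k$ changes $Du(x,x+h)$ by at most $2[u]_{\sigma+\eta}\min\{|h|,|k|\}^{\sigma+\eta}$. By \eqref{alg1}, $|\Phi_0[u](z+k)-\Phi_0[u](z)|$ is therefore at most
$$
C[u]_{\sigma+\eta}^{p-1}\int_0^\infty\min\{r,|k|\}^{(\sigma+\eta)\gamma}\,r^{(\sigma+\eta)(p-1-\gamma)-ps}dr=C[u]_{\sigma+\eta}^{p-1}|k|^\zeta.
$$
The integral converges by \eqref{eta}.
\end{proof}

A change of variables gives the scaling law
\begin{equation}\label{scal}
\Phi_0[a\la^{-\sigma}u(\la\,\cdot)](z)=J(a)\,\Phi_0[u](\la z),\qquad a\in\R,\ \la>0.
\end{equation}
The next lemma is the only place where $p\ne2$ is needed.

\begin{Lemma}\label{profile}
There are a Lipschitz $1$-periodic function $W$ and a $1$-periodic function $\Psi\in C^\zeta(\R)$ with $\int_0^1\Psi=1$ such that, for every unit vector $\xi$, the function $x\mapsto W(x\cdot\xi)$ has flux $\Phi_0$ equal to $\Psi(z\cdot\xi)\,\xi$.
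\end{Lemma}

\begin{proof}
Let $W$ be the $1$-periodic function that increases linearly from $0$ to $1$ on $[0,\frac23]$ and decreases linearly to $0$ on $[\frac23,1]$. By rotation and reflection invariance the flux has the form $\Psi(z\cdot\xi)\xi$, and $\Psi\in C^\zeta$ by Lemma \ref{Lflux}. By \eqref{scal} we may multiply $W$ by a constant, so it suffices to show that $\int_0^1\Psi\ne0$.

Put
$$
d_r(t)=W(t+r)-W(t),\qquad Q(r)=\int_0^1J(d_r(t))\,dt.
$$
The function $Q$ is odd and $1$-periodic, so $Q(1-r)=-Q(r)$. Integrating out the components of $h$ orthogonal to $\xi$, we find, with $c>0$,
$$
\int_0^1\Psi=c\int_0^\infty\frac{Q(r)}{r^{ps}}\,dr=c\int_0^{1/2}Q(r)\sum_{k\ge0}\big((k+r)^{-ps}-(k+1-r)^{-ps}\big)\,dr.
$$
The sum is positive. We claim that $Q(r)$ has the sign of $2-p$ for $0<r<\frac12$.

Over one period, $d_r$ rises linearly once, falls linearly once, and is otherwise constant. Its maximum is $A=\frac32r$. Its minimum is $-B$, where $B=\min\{3r,\frac32(1-r)\}>A$. So the law of $d_r$ is a positive multiple of Lebesgue measure on $[-B,A]$ plus point masses at the two endpoints.

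Since $d_r$ has mean zero, $Q(r)=\int_0^1\ell(d_r(t))\,dt$ with $\ell(a)=J(a)-A^{p-2}a$. The function $\ell$ is odd and $\ell(A)=0$, so only the values in $[-B,-A)$ contribute. There $\ell(a)=a(|a|^{p-2}-A^{p-2})$ has the sign of $2-p$. This proves the claim.
\end{proof}

Given $\la\ge1$, a unit vector $\xi$ and a bounded Lipschitz function $c$, the \emph{wave} with frequency $\la$, direction $\xi$ and amplitude $c$ is
$$
w_\la(x)=\la^{-\sigma}c(x)\,W(\la x\cdot\xi).
$$
If $\|c\|_\infty+\|\nabla c\|_\infty\le K$, then
\begin{equation}\label{mod}
|Dw_\la(x,y)|\le CK\,m_\la(|x-y|),\qquad m_\la(r):=\la^{-\sigma}\min\{1,\la r\}.
\end{equation}

\begin{Lemma}\label{wave}
\begin{enumerate}
\item[(a)] Let $u\in C^{\sigma+\eta}(\RN)$, $[u]_{\sigma+\eta}\le K$ and $\|c\|_\infty+\|\nabla c\|_\infty\le K$. Then
$$
\sup_z\big|\Phi_0[u+w_\la]-\Phi_0[u]-J(c)\Psi(\la z\cdot\xi)\xi\big|\to0\qquad\text{as }\la\to\infty,
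$$
at a rate depending only on $K,N,s,p$.
\item[(b)] Let $u$ be Lipschitz with compact support and let $c\in C_0^\infty(\Om)$. Then
\begin{gather}
\lim_{\la\to\infty}\big\|\Phi_\beta[u+w_\la]-\Phi_\beta[u]-|z|^{-2\beta}J(c)\Psi(\la z\cdot\xi)\xi\big\|_{L^1(\Om)}=0,\label{w1}\\
\limsup_{\la\to\infty}\cN(u+w_\la)\le\cN(u)+C_0\int|c|^{p-1}|x|^{-2\beta}dx,\label{w2}
\end{gather}
where $C_0=C_0(N,s,p)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $r=|x-y|$. By \eqref{alg2} and \eqref{mod}, for both choices of $j$,
$$
|j(Du+Dw_\la)-j(Du)-j(Dw_\la)|\le CI_\la(r),\qquad I_\la(r)=\sum r^{(\sigma+\eta)a}m_\la(r)^b,
$$
where the sum is over the two pairs $(a,b)=(\gamma,p-1-\gamma)$ and $(p-1-\gamma,\gamma)$. The substitution $\rho=\la r$ gives
\begin{equation}\label{inter}
\int_0^\infty I_\la(r)r^{-ps}dr=\sum\la^{-\eta a}\int_0^\infty\rho^{(\sigma+\eta)a-ps}\min\{1,\rho\}^b\,d\rho\longrightarrow0.
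\end{equation}
The last integrals converge at $0$ because $(\sigma+\eta)a+b>ps-1$. They converge at infinity because $\eta a<\sigma b$, by \eqref{eta}.

(a) By \eqref{inter}, $\Phi_0[u+w_\la]-\Phi_0[u]-\Phi_0[w_\la]\to0$ uniformly. Fix $z$ and freeze the amplitude by setting $\bar w(x)=\la^{-\sigma}c(z)W(\la x\cdot\xi)$. By \eqref{scal} and Lemma \ref{profile}, $\Phi_0[\bar w](z)=J(c(z))\Psi(\la z\cdot\xi)\xi$. If $z$ lies on the segment $[x,y]$, then $|Dw_\la-D\bar w|\le C\la^{-\sigma}\min\{1,r\}$. Hence, by \eqref{alg1},
$$
|\Phi_0[w_\la](z)-\Phi_0[\bar w](z)|\le C\int_0^\infty\min\{1,\rho/\la\}^\gamma\min\{1,\rho\}^{p-1-\gamma}\rho^{-ps}d\rho.
$$
This tends to $0$ by dominated convergence, since $\min\{1,\rho\}^{p-1}\rho^{-ps}$ is integrable.

(b) By \eqref{wt} and \eqref{inter}, it suffices to treat $u=0$. The measures
$$
d\pi_\la(h)=m_\la(|h|)^{p-1}|h|^{1-N-ps}dh
$$
have a finite mass independent of $\la$, and they concentrate at the origin as $\la\to\infty$. By \eqref{mod},
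$$
\big\|\Phi_\beta[w_\la]-|z|^{-2\beta}\Phi_0[w_\la]\big\|_{L^1(\Om)}\le C\int E(h)\,d\pi_\la(h),
$$
where
$$
E(h)=\int_0^1\int_\Om\Big||z-\tau h|^{-\beta}|z+(1-\tau)h|^{-\beta}-|z|^{-2\beta}\Big|\,dz\,d\tau.
$$
The function $E$ is bounded by \eqref{wt0}. It tends to $0$ as $h\to0$, because translations are continuous in $L^2_{loc}$. Together with (a), this proves \eqref{w1}.

Finally, $|Dw_\la|\le C|c(x)|m_\la(r)+C\la^{-\sigma}|Dc|$ with $C=C(N,s,p)$. Therefore
$$
\cN(w_\la)\le C\int\Big(\int|c(x)|^{p-1}|x|^{-\beta}|x+h|^{-\beta}dx\Big)d\pi_\la(h)+C\la^{1-ps}\cN(c).
$$
The inner integral is bounded and continuous in $h$, and \eqref{w2} follows.
\end{proof}

\section{Non-uniqueness results: Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

In this section $\Phi=\Phi_\beta$, and $\|\cdot\|_1$ is the norm of $L^1(\Om;\RN)$. The main step is to show that any flux can be added to any background at almost no cost in $C^\sigma$.

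\begin{Proposition}\label{real}
Let $u$ be Lipschitz with compact support and let $U\subset\Om$ be open. Let $G\in L^1(\Om;\RN)$ vanish outside $U$, and let $\e>0$. There is a compact set $K\subset U$ such that, for every $\delta>0$, some Lipschitz function $w$ supported in $K$ satisfies
$$
\|w\|_{C^\sigma(\RN)}\le\delta,\qquad\cN(w)\le C_1\|G\|_1+\e,\qquad\|\Phi[u+w]-\Phi[u]-G\|_1\le\e.
$$
Here $C_1=C_1(N,s,p)$.
\end{Proposition}

\begin{proof}
By density we may assume that the components of $G$ are $G_k=|x|^{-2\beta}J(c_k)$ with $c_k\in C_0^\infty(U)$. Let $K$ be the union of the supports of the $c_k$. For a large integer $n$, set
$$
w=\sum_{k=1}^N\sum_{i=1}^nw_{k,i},\qquad w_{k,i}(x)=n^{-\frac1{p-1}}\la_{k,i}^{-\sigma}\,c_k(x)\,W(\la_{k,i}x_k),
$$
and let $X_{k,i}(x)=\Psi(\la_{k,i}x_k)-1$.

We choose the frequencies one after another, each at least twice the previous one. Let $\tilde w$ be the sum of the waves already chosen. We take $\la_{k,i}$ so large that
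\begin{gather*}
\Big\|\Phi[u+\tilde w+w_{k,i}]-\Phi[u+\tilde w]-\frac1nG_k(1+X_{k,i})e_k\Big\|_1\le\frac\e{2nN},\\
\cN(\tilde w+w_{k,i})\le\cN(\tilde w)+\frac{C_0}n\|G\|_1+\frac\e{nN},\\
\Big|\int|G_k|X_{k,i}X_{k,l}\,dx\Big|\le\frac{\|G\|_1}n\qquad\text{for }l<i.
\end{gather*}
The first two conditions can be met by Lemma \ref{wave}(b). The third can be met because $\Psi(\la x_k)-1$ tends to zero weakly-$*$ in $L^\infty$ as $\la\to\infty$.

Summing the second condition gives the bound on $\cN(w)$. By the third condition and the Cauchy--Schwarz inequality,
$$
\int|G_k|\Big|\frac1n\sum_iX_{k,i}\Big|\le\|G\|_1^{1/2}\Big(\int|G_k|\Big|\frac1n\sum_iX_{k,i}\Big|^2\Big)^{1/2}\le\frac{C\|G\|_1}{\sqrt n}.
$$
Summing the first condition, we get
$$
\|\Phi[u+w]-\Phi[u]-G\|_1\le\frac\e2+\frac{C\|G\|_1}{\sqrt n}.
$$
Since the frequencies are lacunary and $0<\sigma<1$, we have $\sum\la_{k,i}^{-\sigma}\le C$ and $\sum m_{\la_{k,i}}(r)\le Cr^\sigma$, with $C$ independent of $n$. By \eqref{mod}, $\|w\|_{C^\sigma}\le C(c_1,\dots,c_N)\,n^{-1/(p-1)}$. It remains to take $n$ large.
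\end{proof}

For a finite measure $\mu$, let
$$
\cG\mu(z)=-\frac1{|\mathbb S^{N-1}|}\int\frac{z-y}{|z-y|^N}\,d\mu(y).
$$
Then $-\Div\cG\mu=\mu$ and $\|\cG\mu\|_1\le C(\Om)|\mu|(\Om)$.

\begin{proof}[Proof of Theorem \ref{T1}]
For bounded $u$ put $F[u]=\cG(f(\cdot,u)\,dx+\mu)$. By dominated convergence, $F$ is continuous from the uniform norm to $L^1(\Om;\RN)$.

Let $u_0=v$. Given a Lipschitz function $u_j$ vanishing outside $\Om$, set $R_j=\Phi[u_j]-F[u_j]$. Apply Proposition \ref{real} with $u=u_j$, $U=\Om$, $G=-R_j$ and $\e=2^{-j-2}$. The compact set $K$ is fixed before the $C^\sigma$ bound is prescribed. So the resulting function $w_j$ can be taken so small that
\begin{gather*}
\|w_j\|_{C^\sigma}\le2^{-j-1}\delta,\qquad|w_j|\le2^{-j-1}\delta\dist(\cdot,\RN\setminus\Om),\\
\|F[u_j+w_j]-F[u_j]\|_1\le2^{-j-2}.
\end{gather*}
Set $u_{j+1}=u_j+w_j$. Then $\|R_{j+1}\|_1\le2^{-j-1}$, and hence $\cN(w_j)\le C2^{-j}$.

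The sequence $u_j$ converges in $C^\sigma$ to a function $u$ satisfying the two stated bounds. By the triangle inequality and Fatou's lemma, $\cN(u-u_j)\to0$. Lemma \ref{Lflux}(a) gives $\Phi[u]=F[u]$ a.e.\ in $\Om$. By \eqref{id}, $u$ solves \eqref{P}.
\end{proof}

\subsection{Solutions with truncations of finite energy}

To prove Theorem \ref{T2} we place the waves where $u$ is very large, so that the truncations do not see them. This is possible because, modulo divergence free fields, a flux can be moved into a neighbourhood of finitely many lines.

\begin{Lemma}\label{tubes}
Let $N\ge2$, $R\in L^1(\Om;\RN)$ and $\e>0$. There is a compact set $S\subset\Om\setminus\{0\}$, contained in finitely many lines, with the following property. For every open set $U$ with $S\subset U\subset\Om$, there are fields $G\in C_0^\infty(U;\RN)$ and $Y\in C_0^\infty(\Om;\RN)$ such that
$$
\Div Y=0,\qquad\|G\|_1\le N\|R\|_1+\e,\qquad\|G-R-Y\|_1\le\e.
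$$
\end{Lemma}

\begin{proof}
By density, and treating each component separately, it suffices to consider $R=\rho e_1$ with $\rho\in C_0^\infty(\Om\setminus\{0\})$, and to prove the second bound without the factor $N$. Write $x=(x_1,x')$.

Let $\vartheta\ge0$ be any smooth $\mathbb Z^{N-1}$-periodic function with mean $1$, and let $\Theta=\nabla\Delta^{-1}(\vartheta-1)$ on the torus. The gradient of the periodic Green function is integrable. So the $L^1$ norm of $\Theta$ on a period cell is at most $C(N)$, whatever $\vartheta$ is. Put
$$
\Theta_n(x)=\Big(0,\frac1n\Theta(nx')\Big),\qquad G=\rho\,\vartheta(nx')\,e_1,\qquad Y=\Div(\rho\Theta_n)\,e_1-\partial_1(\rho\Theta_n).
$$
Then $\Div Y=0$. Since $\Div\Theta_n=\vartheta(nx')-1$, we have
$$
G-R-Y=(\partial_1\rho)\Theta_n-(\nabla\rho\cdot\Theta_n)e_1,\qquad\|G\|_1=\|\rho\|_{L^1}-\int\nabla|\rho|\cdot\Theta_n.
$$
Both error terms are at most $C(\rho)/n$ in $L^1$, independently of $\vartheta$. Fix $n$ large and let $S=\supp\rho\cap\{nx'\in\mathbb Z^{N-1}\}$. Given $U$, take $\vartheta$ supported so close to $\mathbb Z^{N-1}$ that $\supp G\subset U$.
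\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $S$ be as in Lemma \ref{tubes}, let $H>0$, and for small $r$ put
\begin{equation}\label{V}
V=H\min\{1,\,2-\dist(\cdot,S)/r\}_+.
\end{equation}
The support of $V$ has measure at most $Cr^{N-1}$ and stays away from the origin and from $\partial\Om$. Also $|DV|\le H\min\{1,|x-y|/r\}$. Integrating first in $y$, we get
\begin{equation}\label{cap}
\|V\|^p\le CH^pr^{N-1-ps},\qquad\cN(V)\le CH^{p-1}r^{N-ps}.
\end{equation}
Both quantities tend to $0$ with $r$, since $ps<N-1$.

We construct Lipschitz functions $u_j\ge0$ vanishing outside $\Om$, and fields $F_j\in L^1(\Om;\RN)$ with $-\Div F_j=\mu$. We start from $u_0=v$ and $F_0=\cG\mu$. Given $u_j$ and $F_j$, set $R_j=\Phi[u_j]-F_j$ and $\e_j=2^{-j-3}$.

Let $S$ be given by Lemma \ref{tubes} for $-R_j$ and $\e_j$. By \eqref{cap} and Lemma \ref{Lflux}(a), we can choose $V_j$ of the form \eqref{V}, with $H=j+2$, such that
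$$
\|V_j\|+\cN(V_j)\le2^{-j},\qquad|\supp V_j|\le2^{-j-1}\delta,\qquad\|\Phi[u_j+V_j]-\Phi[u_j]\|_1\le\e_j.
$$
For $U_j=\{V_j>j+1\}$, Lemma \ref{tubes} provides $G_j$ and $Y_j$ with $\|G_j+R_j-Y_j\|_1\le\e_j$. Proposition \ref{real} then provides $w_j$, supported in $U_j$, such that $|w_j|\le1$ and
$$
\|\Phi[u_j+V_j+w_j]-\Phi[u_j+V_j]-G_j\|_1\le\e_j,\qquad\cN(w_j)\le C(\|R_j\|_1+\e_j).
$$
Set $u_{j+1}=u_j+V_j+w_j$ and $F_{j+1}=F_j+Y_j$. Then $V_j+w_j\ge0$ and $\|R_{j+1}\|_1\le3\e_j$.

Almost every point lies in only finitely many of the sets $\supp V_j$. Hence
$$
u=v+\sum_{j\ge0}(V_j+w_j)
$$
is finite a.e.\ and nonnegative, and $|\{u\ne v\}|\le\delta$. As before, $\cN(u-u_j)\to0$. So for $\phi\in C_0^\infty(\Om)$,
$$
\int\Phi[u]\cdot\nabla\phi=\lim_j\int F_j\cdot\nabla\phi=\int\phi\,d\mu,
$$
and $u$ solves \eqref{P}.

Finally, let $k$ be a positive integer. The function $\tilde u=u_k+\sum_{j\ge k}V_j$ belongs to $W^{s,p}_{\beta,0}(\Om)$. At a point where $u\ne\tilde u$, some $w_j$ with $j\ge k$ is nonzero, and then both $u$ and $\tilde u$ exceed $k$. Thus $T_k(u)=T_k(\tilde u)\in W^{s,p}_{\beta,0}(\Om)$. Non-integer levels follow by truncating again.
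\end{proof}

\section{Entire solutions: Proofs of Theorems \ref{T3} and \ref{T4}}\label{S4}

In this section $\beta=0$, $N\ge2$ and $\Phi=\Phi_0$. To gain regularity we need the error to decrease in the uniform norm, with a fixed ratio between consecutive scales. For this we use divergence free fields to make the oscillating part of the new flux orthogonal to the current error. It then affects the length of the error only at second order.

\begin{Proposition}\label{step}
There are $\kappa\in(0,1)$ and $K\ge2$, depending only on $N,s,p$, with the following property. Let $u\in C^{\sigma+\eta}(\RN)$ and $Z\in C^\zeta(\RN;\RN)$ satisfy
$$
\|\Phi[u]-Z\|_\infty\le1,\qquad[u]_{\sigma+\eta}\le1,\qquad[Z]_\zeta\le1.
$$
Then there are $w\in C^{\sigma+\eta}(\RN)$ and $Y\in C^\zeta(\RN;\RN)$ with $\|w\|_\infty\le1$, $\Div Y=0$ and
$$
\|\Phi[u+w]-Z-Y\|_\infty\le\kappa,\qquad[u+w]_{\sigma+\eta}^{p-1}\le K,\qquad[Z+Y]_\zeta\le K.
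$$
\end{Proposition}

\begin{proof}
All constants below depend only on $N,s,p$.

\emph{Step 1: a contraction of the unit ball.} Since $N\ge2$, we can cover $A=\{P\in\RN:\frac12\le|P|\le1\}$ by open balls $B^1,\dots,B^n$ and choose unit vectors $\xi_i$ such that, on $\overline{B^i}$,
$$
P\cdot\xi_i>0,\qquad P_i^\perp:=P-(P\cdot\xi_i)\xi_i\ne0.
$$
Let $\chi_i\ge0$ be the standard exponential bump function, positive exactly on $B^i$. All its positive powers are smooth. Define the smooth maps
$$
a_i(P)=\chi_i(P)^{p-1},\qquad b_i(P)=-a_i(P)\,(P\cdot\xi_i)\,\frac{P_i^\perp}{|P_i^\perp|^2}.
$$
Then $b_i\cdot\xi_i=0$ and $(a_i\xi_i+b_i)\cdot P=0$. The sum $\sum_ia_i\,P\cdot\xi_i$ is nonnegative everywhere, and it is at least some $c_0>0$ on $A$. Hence, for $|P|\le1$, $|t_i|\le\|\Psi-1\|_\infty$ and $\theta>0$,
\begin{equation}\label{contr}
\Big|P-\theta\sum_i\big(a_i\xi_i+t_i(a_i\xi_i+b_i)\big)\Big|^2\le\max\Big\{\frac14,\,1-2c_0\theta\Big\}+C\theta^2.
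\end{equation}
Fix $\theta$ so small that the right-hand side equals $\kappa_0^2$ with $0<\kappa_0<1$. Put $\e=(1-\kappa_0)/4$.

\emph{Step 2: the perturbation.} By Lemma \ref{Lflux}(b), $R=\Phi[u]-Z$ satisfies $[R]_\zeta\le C$. Mollifying $R$ at a fixed small scale, we obtain a field $P(x)$ with $|P|\le1$ and $\|P-R\|_\infty\le\e$, whose derivatives of each order are bounded by constants. From now on $\chi_i,a_i,b_i$ are evaluated at $P(x)$.

Let $\Gamma$ be a periodic primitive of $\Psi-1$, and set
\begin{gather*}
w_i=-\theta^{\frac1{p-1}}\la_i^{-\sigma}\chi_i\,W(\la_ix\cdot\xi_i),\qquad g_i=\theta\la_i^{-1}\Gamma(\la_ix\cdot\xi_i),\\
Y_i=(\xi_i\cdot\nabla)(g_ib_i)-\Div(g_ib_i)\,\xi_i.
\end{gather*}
Then $\Div Y_i=0$ in the sense of distributions. Write $t_i=\Psi(\la_ix\cdot\xi_i)-1$. Since $\nabla g_i=\theta t_i\xi_i$ is orthogonal to $b_i$,
$$
Y_i=\theta t_ib_i+g_i\big((\xi_i\cdot\nabla)b_i-(\Div b_i)\xi_i\big)=\theta t_ib_i+O(\la_i^{-1}).
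$$

Let $u^i=u+w_1+\dots+w_i$ and $u^0=u$. Once $\la_1,\dots,\la_{i-1}$ have been fixed as constants, $[u^{i-1}]_{\sigma+\eta}$ is bounded by a constant. By Lemma \ref{wave}(a), we can then fix $\la_i$, depending only on $N,s,p$, so that $\|w_i\|_\infty\le1/n$ and
$$
\big\|\Phi[u^i]-\Phi[u^{i-1}]-Y_i+\theta a_i(1+t_i)\xi_i+\theta t_ib_i\big\|_\infty\le\e/n.
$$
Take $w=\sum w_i$ and $Y=\sum Y_i$. Then $\Phi[u+w]-Z-Y$ differs by at most $2\e$ from the vector on the left of \eqref{contr}. So the first bound holds with $\kappa=\kappa_0+2\e<1$. The other two hold because the frequencies are constants and $\Psi\in C^\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We say that $(u,Z)$ is of type $(M,\la)$ if
$$
\|\Phi[u]-Z\|_\infty\le M,\qquad[u]_{\sigma+\eta}^{p-1}\le M\la^\zeta,\qquad[Z]_\zeta\le M\la^\zeta.
$$
By \eqref{scal}, this means exactly that the pair
$$
\big(M^{-\frac1{p-1}}\la^\sigma u(\cdot/\la),\ M^{-1}Z(\cdot/\la)\big)
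$$
satisfies the hypotheses of Proposition \ref{step}. Define $\Lambda>1$ by $\Lambda^\zeta=K/\kappa$. Scaling back, every pair of type $(M,\la)$ yields a pair $(u+w,Z+Y)$ of type $(\kappa M,\Lambda\la)$, with $\Div Y=0$ and
$$
\|w\|_\infty\le M^{\frac1{p-1}}\la^{-\sigma},\qquad[w]_{\sigma+\eta}\le CM^{\frac1{p-1}}\la^\eta.
$$
By interpolation, $[w]_\alpha\le CM^{\frac1{p-1}}\la^{\alpha-\sigma}$ for $0<\alpha\le\sigma+\eta$. Fix $\alpha\in(\sigma,\sigma+\eta)$ such that $\kappa^{\frac1{p-1}}\Lambda^{\alpha-\sigma}<1$.

It suffices to approximate a bounded Lipschitz function $v$. Let $u_0=v$ and $Z_0=\cG g$. The field $Z_0$ belongs to $C^\zeta(\RN;\RN)$, because $g$ is bounded with compact support and $\zeta<1$. Put $M_0=1+\|\Phi[v]-Z_0\|_\infty$. Then $(u_0,Z_0)$ is of type $(M_0,\la_0)$ for all large $\la_0$.

Iterating, we obtain pairs $(u_j,Z_j)$ of type $(\kappa^jM_0,\Lambda^j\la_0)$ with $-\Div Z_j=g$. By the choice of $\alpha$, the $u_j$ converge in $C^\alpha(\RN)$ to a function $u$, and
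$$
\|u-v\|_\infty\le CM_0^{\frac1{p-1}}\la_0^{-\sigma}.
$$
This is as small as we like for $\la_0$ large. For $\phi\in C_0^\infty(\RN)$, \eqref{id} gives
$$
\frac12\iint J(Du_j)D\phi\,d\nu=\int g\phi\,dx+O(\kappa^j).
$$
Since $\alpha>\sigma$, dominated convergence allows us to pass to the limit.
\end{proof}

\subsection{The threshold exponent}

We shall use the higher H\"older estimate for solutions of finite energy, proved in \cite{BLS} for $p\ge2$ and in \cite{GL} for $1<p<2$. It implies the following. Let $s<\alpha'<\min\{1,\frac{ps}{p-1}\}$, and let $u\in W^{s,p}_{loc}(\RN)$ be a locally bounded solution of $(-\Delta)^s_pu=0$ in $\RN$ for which the integral below is finite. Then
\begin{equation}\label{hh}
[u]_{C^{\alpha'}(B_1)}\le C\sup_{B_2}|u|+C\Big(\int_{|y|>2}\frac{|u(y)|^{p-1}}{|y|^{N+ps}}\,dy\Big)^{\frac1{p-1}}.
\end{equation}

\begin{Lemma}\label{liou}
Let $ps>1$ and $\sigma<\alpha\le s$, and suppose that $p=2$ or $\alpha=s$. If $u$ is a distributional solution of $(-\Delta)^s_pu=0$ in $\RN$ with $[u]_\alpha<\infty$, then $u$ is constant.
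\end{Lemma}

\begin{proof}
Suppose first that $u\in W^{s,p}_{loc}$. Apply \eqref{hh} to $R^{-\alpha}(u(R\,\cdot)-u(0))$. The right-hand side is bounded independently of $R$, so $[u]_{C^{\alpha'}(B_R)}\le CR^{\alpha-\alpha'}\to0$ as $R\to\infty$. Hence $u$ is constant.

Let $u_\e$ be a standard mollification of $u$. If $p=2$, each $u_\e$ is a smooth solution with $[u_\e]_\alpha<\infty$. So it is constant, and so is $u$.

If $\alpha=s$, we show that $u\in W^{s,p}_{loc}$. With $r=|x-y|$, we have
$$
|Du|\le Cr^s,\qquad|Du_\e|\le C\e^{s-1}r,\qquad|Du-Du_\e|\le C\e^s.
$$
Test the equation with $\chi u_\e$, where $0\le\chi\in C_0^\infty(\RN)$, and write $D(\chi u_\e)=\chi(x)Du_\e+u_\e(y)D\chi$. The region $r>1$ gives a contribution bounded independently of $\e$. On $r\le1$ the same is true of the term containing $D\chi$, since $\int_0^1r^{-s}dr<\infty$. Therefore
$$
\iint_{\e<r\le1}\chi(x)|Du|^pd\nu\le C+C\e^{s-1}\int_0^\e r^{-s}dr+C\e^s\int_\e^1r^{-1-s}dr\le C.
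$$
Letting $\e\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Theorem \ref{T3} gives $\alpha_*>\sigma$. Suppose that one of the two remaining assertions fails. The spaces $C^\alpha(\RN)$ are nested, so there are nonconstant solutions $u_n\in C^{\alpha_n}(\RN)$ of $(-\Delta)^s_{p_n}u_n=0$ in one of the following situations:
\begin{itemize}
\item $p_n=p$ and $\alpha_n\uparrow\alpha=s$;
\item $p_n\to p=2$ and $\alpha_n=\alpha\in(2s-1,s)$.
\end{itemize}
The equation is invariant under similarities of $\RN$ and under affine changes of $u$. So we may assume that $u_n(0)=0$, $[u_n]_{\alpha_n}=1$ and $|u_n(e_1)|\ge\frac12$. A subsequence converges locally uniformly to a nonconstant function $u$ with $[u]_\alpha\le1$.

For a fixed test function, the integrands in Definition \ref{def} vanish unless $x$ or $y$ lies in a fixed ball. They are bounded by
$$
C|x-y|^{\alpha_n(p_n-1)-p_ns-N}\min\{1,|x-y|\}.
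$$
Since $-1<\alpha(p-1)-ps<0$, dominated convergence shows that $(-\Delta)^s_pu=0$. This contradicts Lemma \ref{liou}.
\end{proof}

\section{Appendix}

\subsection{An explicit example with $ps<1$}

The following solution is unbounded although its datum is zero. Yet it has, locally, all the regularity provided by the existence theorem of \cite{AAB}.

\begin{Proposition}
Let $N\ge2$ and $\beta=0$. There is $s_0<1$ such that, if $s_0<s<1$ and $1<p<1/s$, then for some $m>0$ the function
$$
u(x)=\sign(x_1)|x_1|^{-m}
$$
is a distributional solution of $(-\Delta)^s_pu=0$ in $\RN$. Moreover, $T_k(u)\in W^{s,p}_{loc}(\RN)$ for all $k$, and \eqref{AABest} holds on every bounded set.
\end{Proposition}

\begin{proof}
Take $s_0\ge\frac89$, so that $p-1<\frac18$ and $1-ps<\frac18$. Write $a=m(p-1)$, and let $a$ range over $(1-ps,\frac14]$. Put $b=a+ps-1\in(0,\frac14)$.

Since $ps<1$ and $a<1$, the integrals in Definition \ref{def} converge absolutely. Integrating out $x_2,\dots,x_N$ reduces the equation to one dimension, where the flux is
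$$
\Phi(z)=\int_{-\infty}^z\int_z^\infty\frac{J(u(y)-u(x))}{(y-x)^{1+ps}}\,dy\,dx=\big(I_+(a)-I_-(a)\big)|z|^{-b},
$$
with
$$
I_+=\int_{-\infty}^0\int_1^\infty\frac{(|x|^{-m}+y^{-m})^{p-1}}{(y-x)^{1+ps}}\,dy\,dx,\qquad I_-=\int_0^1\int_1^\infty\frac{(x^{-m}-y^{-m})^{p-1}}{(y-x)^{1+ps}}\,dy\,dx.
$$
Both integrals are finite and continuous in $a$. As $b<1$, Fubini's theorem gives \eqref{id}. So it suffices to find $a$ with $I_+(a)=I_-(a)$.

As $a\downarrow1-ps$, we have $I_+\ge1/(psb)\to\infty$, while $I_-\le\frac1{ps}\int_0^1x^{-1/4}(1-x)^{-ps}dx$ stays bounded.

Now let $a=\frac14$, so that $b>\frac18$. The inequality $(|x|^{-m}+y^{-m})^{p-1}\le|x|^{-a}+y^{-a}$ bounds $I_+$ by an absolute constant. For $\frac12<x<1<y<2$ we have $(x^{-m}-y^{-m})^{p-1}\ge\frac12(y-x)^{p-1}$. Hence
$$
I_-\ge\frac12\int_0^{1/2}r^{p-1-ps}dr\ge\frac1{4p(1-s)},
$$
which exceeds $I_+$ if $s_0$ is close to $1$. The intermediate value theorem gives the required $a$.

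The truncations $T_k(u)$ are bounded and locally of bounded variation. So they lie in $W^{s,p}_{loc}$, because $ps<1$. If $0<q<\frac{N(p-1)}{N-s}$, then $q(m+1)<2a+2(p-1)<1$. This gives $\int_B|u(x+h)-u(x)|^qdx\le C(B)|h|^q$ for every ball $B$, and \eqref{AABest} follows.
\end{proof}

\end{document}
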